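# The maximal asymmetry of bipartite quantum discord

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bipartite state has two quantum discords, one for each choice of the measured subsystem. We find how large their difference can be. For two qubits the maximum is $\ln4-\sqrt2\ln(1+\sqrt2)$ nat $\approx0.20175$ bit, for both projective and generalized measurements, and the extremal state is essentially unique. For generalized measurements in arbitrary dimensions, the difference $Q^A-Q^B$ is at most $W((n-1)/e)$, where $n$ is the dimension of $B$ and $W$ is the Lambert function. This bound is attained up to an error that vanishes as the dimensions grow. In particular, the maximal asymmetry of a $d\times d$ system is $\ln d-\ln\ln d-1+o(1)$.

## 1. Introduction

Quantum discord is the part of the mutual information that is lost when one subsystem is measured [1–3]. Its values $Q^A$ and $Q^B$ for the two choices of the subsystem generally differ. The asymmetry $\delta=Q^A-Q^B$ was computed for a family of X states by Maziero, Céleri and Serra [4]. Fel'dman and Zenchuk [5] studied it for two spins with XY coupling in an inhomogeneous field. They reported up to $0.052$ bit in the ground state and $0.098$ bit at positive temperature. This raises the question of how large the asymmetry can be in any state.

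For two qubits, the closest result is due to Hu, Fan, Zhou and Liu [6]. They maximized the discord that a local channel can create from a classical state. The states they consider have one vanishing discord, and their optimum, the state (6) below, has $\delta\approx0.20$ bit. Yu, Zhang, Chen and Oh [7] gave state-dependent bounds on each discord separately.

In higher dimensions, large asymmetry comes from the locking of classical correlations [8–10]. The uncertainty relation of Adamczak, Latała, Puchała and Życzkowski [11], applied to about $\ln d$ random bases, leads to $d\times d$ states with $\delta\ge\ln d-\ln\ln d-O(1)$. From above, the Holevo bound gives $\delta\le\ln d$, and the subentropy bound [12] lowers this only by a constant. We know of no earlier sharp bound valid for all states, even for two qubits.

In this letter we maximize the asymmetry over all states, including entangled ones. Section 3 gives the exact two-qubit maximum and all states that attain it (Theorem 1). Section 4 proves an upper bound in every dimension (Theorem 2) and shows that it is asymptotically exact, including the constant term (Theorem 3).

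## 2. Model

Let $\rho$ be a state of subsystems $A$ and $B$ of dimensions $m$ and $n$. All logarithms are natural, $S$ is the von Neumann entropy, and $D$ is the relative entropy.

A generalized measurement (POVM) on $B$ yields the outcome $x$ with probability $p_x$ and leaves $A$ in a state $\rho^A_x$. The classical correlation and the discord are

$$
\mathcal C^B=S(\rho^A)-\min\sum_xp_xS(\rho^A_x)=\max\sum_xp_xD(\rho_x^A\|\rho^A),\qquad Q^B=\mathcal I-\mathcal C^B, \tag{1}
$$

where $\mathcal I$ is the mutual information. The optimum is attained by a POVM with finitely many elements of rank one [3]. Exchanging the subsystems defines $\mathcal C^A$ and $Q^A$, so

$$
\delta=Q^A-Q^B=\mathcal C^B-\mathcal C^A. \tag{2}
$$

We write $\delta_{\max}(m,n)$ for the supremum of $\delta$ over all states. It is nondecreasing in both arguments. References [1, 4, 5] allow only von Neumann measurements in (1). The results of Section 3 hold for both definitions, while Section 4 uses POVMs.

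A qubit with Bloch vector $\mathbf r$ has entropy $f(1-|\mathbf r|^2)$, where

$$
f(x)=-\sum_\pm\frac{1\pm R}2\ln\frac{1\pm R}2,\qquad
f'(x)=\frac{\operatorname{artanh}R}{2R}=\frac12\sum_{k\ge0}\frac{R^{2k}}{2k+1},\qquad R=\sqrt{1-x}. \tag{3}
$$

For $x>1$ we put $f(x)=\ln2-1+\sqrt x$, which matches $f$ and $f'$ at $x=1$. We need three properties.

**(F1)** The function $f$ is increasing and strictly concave, with $f(0)=0$ and $f'(0^+)=\infty$. This follows from (3).

**(F2)** The function $g(c)=f(c^2)$ is convex for $c\ge0$ (cf. [13]). Indeed, $g'(c)=\tau/\sinh\tau$ for $c=1/\cosh\tau$, and $g'(c)=1$ for $c\ge1$.

**(F3)** The function $(3+x)f'(x)$ is strictly decreasing on $(0,1]$, because

$$
(3+x)f'(x)=2+\frac12\sum_{k\ge1}\frac{6k-5}{4k^2-1}R^{2k}.
$$

The tangent to $f$ at $x=1/2$ is $\kappa_0+\kappa x$, where

$$
\kappa=\frac{\ln(1+\sqrt2)}{\sqrt2}=0.623225\ldots,\qquad f(\tfrac12)=\tfrac32\ln2-\kappa,\qquad \kappa_0=\tfrac32(\ln2-\kappa). \tag{4}
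$$

We will also use two numerical comparisons:

$$
\frac{1-\ln2}3=0.1022\ldots<\kappa_0=0.1048\ldots,\qquad \frac{4\kappa}3=0.8309\ldots<2f(\tfrac12)=0.8329\ldots \tag{5}
$$

## 3. The discord asymmetry of two qubits

**Theorem 1.** *For every two-qubit state, and for either definition of the discord,*

$$
|Q^A-Q^B|\le\delta_*:=2(\ln2-\kappa)=\ln4-\sqrt2\,\ln(1+\sqrt2).
$$

*The equality $Q^A-Q^B=\delta_*$ holds if and only if, up to local unitaries, the state is*

$$
\rho_*=\tfrac12|0\rangle\langle0|\otimes|0\rangle\langle0|+\tfrac12|+\rangle\langle+|\otimes|1\rangle\langle1|,\qquad |+\rangle=\frac{|0\rangle+|1\rangle}{\sqrt2}. \tag{6}
$$

Let $\mathbf a$ and $\mathbf b$ be the Bloch vectors of $A$ and $B$, and put

$$
\alpha=1-|\mathbf a|^2,\qquad\beta=1-|\mathbf b|^2,\qquad K_{ij}=\operatorname{Tr}(\rho\,\sigma_i\otimes\sigma_j)-a_ib_j .
$$

If $\alpha\beta=0$, the state is a product and $\delta=0$. Otherwise define

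$$
\Gamma=(1-\mathbf a\mathbf a^T)^{-1/2}K,\qquad\lambda=\|\Gamma\|^2,
$$

where $\|\cdot\|$ is the operator norm. We bound $\mathcal C^A$ from below and $\mathcal C^B$ from above in terms of the same two numbers, $\beta$ and $\lambda$. The first bound is from [7], and we include its short proof.

**Lemma 1.** *One has $\lambda\le\beta$, and a von Neumann measurement on $A$ gives $\mathcal C^A\ge f(\beta)-f(\beta-\lambda)$.*

*Proof.* Measure $A$ along a unit vector $\mathbf n$. The outcomes have probabilities $(1\pm\mathbf a\cdot\mathbf n)/2$ and leave $B$ with Bloch vectors $\mathbf b_\pm=\mathbf b\pm K^T\mathbf n/(1\pm\mathbf a\cdot\mathbf n)$. The mean of $1-|\mathbf b_\pm|^2\ge0$ is therefore

$$
\beta-\frac{|K^T\mathbf n|^2}{1-(\mathbf a\cdot\mathbf n)^2}.
$$

Its minimum over $\mathbf n$ is $\beta-\lambda$. For the minimizing $\mathbf n$, concavity of $f$ shows that the mean entropy of $B$ is at most $f(\beta-\lambda)$. ∎

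The upper bound rests on a scalar inequality.

**Lemma 2.** *If $x\ge0$, $0\le u\le1$ and $0<\theta\le4/3$, then*

$$
f(x+\theta^2u)-\theta f(u)\le\kappa_0+\kappa x,
$$

*with equality only for $u=0$, $x=1/2$.*

*Proof.* Suppose first that $\theta^2u\ge1/2$. Then $f(x+\theta^2u)\le f(\theta^2u)+\kappa x$ by concavity. It is enough to show that $g(\theta c)-\theta g(c)<\kappa_0$ for $0\le c\le1$.

For $\theta\le1$ this difference is nonpositive, since $g$ is convex and $g(0)=0$. For $\theta>1$ it is nondecreasing in $c$ by (F2). It is then at most

$$
g(\theta)-\theta g(1)=(\theta-1)(1-\ln2)\le(1-\ln2)/3<\kappa_0 .
$$

Now suppose that $\theta^2u<1/2$. The tangent gives $f(x+\theta^2u)\le\kappa_0+\kappa x+\kappa\theta^2u$. For $u=0$ this is the claim, with equality only at $x=1/2$. For $u>0$ it is enough to show that $f(u)>\kappa\theta u$.

If $\theta\le1$, then $f(u)\ge u\ln2>\kappa\theta u$. If $\theta>1$, then $u<1/2$, so $f(u)\ge2f(\tfrac12)u>\kappa\theta u$ by (5). ∎

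**Lemma 3.** *For generalized measurements on $B$, and hence also for von Neumann measurements,*

$$
\mathcal C^B\le\kappa_0+\frac{4\kappa\lambda}{3+\beta}.
$$

*Proof.* A rank-one POVM has elements $w_x(1+\mathbf n_x\cdot\boldsymbol\sigma)$, with $|\mathbf n_x|=1$, $\sum w_x=1$ and $\sum w_x\mathbf n_x=0$. We drop the index $x$ and write $\langle\cdot\rangle$ for the average with weights $w_x$.

Put $y=\mathbf b\cdot\mathbf n$ and $P=1+y$. An outcome has probability $wP$ and leaves $A$ with Bloch vector $\mathbf r=\mathbf a+K\mathbf n/P$. With $u=1-|\mathbf r|^2$, the quantity to be bounded is

$$
\chi=f(\alpha)-\langle Pf(u)\rangle .
$$

Define

$$
Z=\sqrt\alpha\,P-\frac{\mathbf a\cdot K\mathbf n}{\sqrt\alpha}=\frac{P(1-\mathbf a\cdot\mathbf r)}{\sqrt\alpha}>0 .
$$

Then $\langle Z\rangle=\sqrt\alpha$. Also $P^2u=\alpha P^2-2P\,\mathbf a\cdot K\mathbf n-|K\mathbf n|^2$ and $(1-\mathbf a\mathbf a^T)^{-1}=1+\mathbf a\mathbf a^T/\alpha$. Together these give

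$$
Z^2=|\Gamma\mathbf n|^2+P^2u\le\lambda+P^2u. \tag{7}
$$

Put $\omega=1+y/2$. Then $\langle\omega\rangle=1$ and $\theta:=P/\omega\le4/3$. Apply Jensen's inequality to $g$ with the weights $w\omega$, and then use (7):

$$
f(\alpha)=g(\langle Z\rangle)\le\langle\omega\,g(Z/\omega)\rangle\le\big\langle\omega f(\lambda/\omega^2+\theta^2u)\big\rangle .
$$

Lemma 2 now yields

$$
\chi\le\big\langle\omega\,[f(\lambda/\omega^2+\theta^2u)-\theta f(u)]\big\rangle\le\kappa_0+\kappa\lambda\langle1/\omega\rangle . \tag{8}
$$

Finally, $|y|\le|\mathbf b|$ implies $1/\omega\le(1-y/2)/(1-|\mathbf b|^2/4)$. Since $\langle y\rangle=0$, we get $\langle1/\omega\rangle\le4/(3+\beta)$. ∎

*Proof of Theorem 1.* By symmetry it is enough to bound $\delta$ from above. Put $\varepsilon=\beta-\lambda$. Lemmas 1 and 3 give

$$
\delta\le\kappa_0+F(\varepsilon,\beta),\qquad F(\varepsilon,\beta)=\frac{4\kappa(\beta-\varepsilon)}{3+\beta}-f(\beta)+f(\varepsilon).
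$$

Consider a point where $F$ attains its maximum on the triangle $0\le\varepsilon\le\beta\le1$. The maximum is positive, because $F(\tfrac12,1)=(\ln2-\kappa)/2$. Hence $\varepsilon<\beta$. Moreover $\varepsilon>0$, because $f'(0^+)=\infty$. Thus $\partial_\varepsilon F=0$, that is, $f'(\varepsilon)=4\kappa/(3+\beta)$. At this point, by (F3),

$$
\partial_\beta F=\frac{4\kappa(3+\varepsilon)}{(3+\beta)^2}-f'(\beta)=\frac{(3+\varepsilon)f'(\varepsilon)-(3+\beta)f'(\beta)}{3+\beta}>0 .
$$

This forces $\beta=1$. Then $f'(\varepsilon)=\kappa$, so $\varepsilon=1/2$. We conclude that $\delta\le\kappa_0+F(\tfrac12,1)=\delta_*$.

Next we check that $\rho_*$ attains the bound, in agreement with [6]. Measuring $B$ in the standard basis leaves $A$ pure, so $\mathcal C^B=f(\tfrac12)$. A POVM element $w(1+\mathbf n\cdot\boldsymbol\sigma)$ on $A$ occurs with some probability $p$ and leaves $B$ with entropy $g(c)$, where

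$$
pc=w\sqrt{(1+n_1)(1+n_3)}\ge w\,(1+n_1+n_3)/\sqrt2 .
$$

The inequality follows from $n_1^2+n_3^2\le1$. Summing over outcomes shows that the mean of $c$ is at least $1/\sqrt2$. By (F2), $\mathcal C^A\le\ln2-f(\tfrac12)$, and so $\delta\ge2f(\tfrac12)-\ln2=\delta_*$.

Conversely, suppose that $\delta=\delta_*$. Then $\mathbf b=0$, $\lambda=1/2$ and $P=\omega=1$. For every outcome of an optimal measurement on $B$, both (7) and Lemma 2 must hold with equality. Thus $u=0$ and $Z^2=1/2$. It follows that $\alpha=\langle Z\rangle^2=1/2$, then that $\mathbf a\cdot K\mathbf n=0$, and then that $|K\mathbf n|^2=1/2$.

Fix one outcome $\mathbf n$. The vectors $\mathbf a\pm K\mathbf n$ are orthogonal unit vectors. They describe pure states $\psi_\pm$ with $|\langle\psi_-|\psi_+\rangle|^2=1/2$. In the eigenbasis of $\mathbf n\cdot\boldsymbol\sigma$ on $B$, the diagonal blocks of $\rho$ are $\tfrac12|\psi_\pm\rangle\langle\psi_\pm|$.

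Positivity forces the off-diagonal block to be a multiple of $|\psi_+\rangle\langle\psi_-|$. Its trace vanishes because $\mathbf b=0$, so the block is zero. Hence $\rho$ is locally equivalent to $\rho_*$. ∎

The maximum occurs in a simple spin pair. Take $H\propto2I_{1,z}I_{2,z}+I_{1,x}$, where $I_{j,x}$ and $I_{j,z}$ are spin-1/2 operators. For the two orientations of the second spin, the first spin sees perpendicular fields of equal strength. The zero-temperature limit of the Gibbs state is therefore locally equivalent to $\rho_*$. Its asymmetry is about twice the largest value reported in [5].

## 4. The discord asymmetry in arbitrary dimensions

Let $W$ be the Lambert function, defined for $z\ge0$ by $W(z)e^{W(z)}=z$. It is increasing and concave. Put $W_n=W((n-1)/e)$.

**Theorem 2.** *If $B$ has dimension $n$, then $Q^A-Q^B\le W_n$ for every state, whatever the dimension of $A$.*

We turn an optimal measurement on $B$ into a measurement on $A$ by the "pretty good" construction [14]. The link between this construction and the collision relative entropy is used, for example, in [15]. We need the inequality

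$$
D(\sigma\|\tau)\le\ln\operatorname{Tr}\big(\tau^{-1/2}\sigma\tau^{-1/2}\sigma\big), \tag{9}
$$

valid for states $\sigma$ and $\tau>0$. It expresses the monotonicity of the sandwiched Rényi divergence between orders 1 and 2 [16].

*Proof.* We may restrict to the supports of $\rho^A$ and $\rho^B$, since $W_n$ increases with $n$. If $\rho^B$ is pure, then $\delta=0$, so assume $n\ge2$.

Let $w_x|\phi_x\rangle\langle\phi_x|$ be an optimal POVM on $B$, with unit vectors $\phi_x$. Then $\sum_xw_x=n$. The outcome probabilities are $p_x=w_xq_x$, where $q_x=\langle\phi_x|\rho^B|\phi_x\rangle\in(0,1)$.

The operators

$$
M_x=p_x(\rho^A)^{-1/2}\rho^A_x(\rho^A)^{-1/2}
$$

form a POVM on $A$ with the same outcome probabilities $p_x$. Let $\rho^B_x$ be the resulting conditional states of $B$. Since $\langle\phi_x|\rho|\phi_x\rangle=q_x\rho_x^A$,

$$
\gamma_x:=\langle\phi_x|\rho^B_x|\phi_x\rangle=\frac{q_x}{p_x}\operatorname{Tr}(M_x\rho_x^A)=q_x\operatorname{Tr}\big[(\rho^A)^{-1/2}\rho^A_x(\rho^A)^{-1/2}\rho^A_x\big].
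$$

By (9), $D(\rho^A_x\|\rho^A)\le\ln(\gamma_x/q_x)$. Data processing under the binary test $|\phi_x\rangle\langle\phi_x|$ gives $D(\rho^B_x\|\rho^B)\ge D_{\rm bin}(\gamma_x\|q_x)$, where

$$
D_{\rm bin}(\gamma\|q)=\gamma\ln\frac\gamma q+(1-\gamma)\ln\frac{1-\gamma}{1-q}.
$$

We claim that

$$
\ln\frac\gamma q-D_{\rm bin}(\gamma\|q)=(1-\gamma)\ln\frac{\gamma(1-q)}{q(1-\gamma)}\le W\Big(\frac{1-q}{eq}\Big). \tag{10}
$$

For $\gamma=1$ the left side is zero. For $\gamma<1$, denote the right side by $v$, so that $(1-q)/q=ve^{v+1}$. The middle expression is

$$
(1-\gamma)\Big[v+1+\ln\frac{\gamma v}{1-\gamma}\Big]\le(1-\gamma)\Big[v+\frac{\gamma v}{1-\gamma}\Big]=v .
$$

This proves (10), with equality at $\gamma=1/(1+v)$.

Summing over outcomes and using the concavity of $W$, we obtain

$$
\delta\le\sum_xp_x\big[D(\rho_x^A\|\rho^A)-D(\rho^B_x\|\rho^B)\big]\le W\Big(\sum_x\frac{p_x(1-q_x)}{eq_x}\Big)=W\Big(\frac{n-1}e\Big).\qquad∎
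$$

In the next theorem and its proof, all implied constants are absolute.

**Theorem 3.**

*(a) For every $n\ge2$,*

$$
W_n+2\ln\frac{\sqrt{n-1}-\sqrt{W_n}}{\sqrt n}\le\sup_m\delta_{\max}(m,n)\le W_n .
$$

*The two sides differ by $O(\sqrt{\ln n/n})$.*

*(b) As $n\to\infty$, uniformly in $m\ge n/\ln n$,*

$$
\delta_{\max}(m,n)=\ln n-\ln\ln n-1+O\Big(\frac{\ln\ln n}{\ln n}+\frac n{m\ln n}\Big).
$$

*In particular, $\delta_{\max}(d,d)=\ln d-\ln\ln d-1+O(\ln\ln d/\ln d)$.*

*(c) For all $m,n\ge2$, $\;\delta_{\max}(m,n)=\ln\min\{m,\,n/\ln n\}+O(1)$.*

The lower bounds use locking states with mixed signals, as in [10]. Let $V:\mathbb C^\mu\to\mathbb C^n\otimes\mathbb C^r$ be an isometry. Put $t=\mu/(nr)$ and $\Pi_x=|x\rangle\langle x|\otimes1$, and consider the $\mu\times n$ state

$$
\rho_V=\frac1\mu\sum_{x=1}^nV^\dagger\Pi_xV\otimes|x\rangle\langle x| .
$$

Its marginal on $A$ is maximally mixed. Measuring $B$ in the standard basis leaves states of rank at most $r$, so $\mathcal C^B\ge\ln(\mu/r)=\ln(tn)$.

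A rank-one outcome along a unit vector $\psi$ on $A$ leaves $B$ in the diagonal state with entries $p_x(\psi)=\|\Pi_xV\psi\|^2$. Since $S(\rho^B)\le\ln n$,

$$
\delta(\rho_V)\ge\ln(tn)-D_V,\qquad D_V=\max_\psi\sum_xp_x(\psi)\ln\big(np_x(\psi)\big). \tag{11}
$$

To estimate $D_V$ we use norms of submatrices, following the idea of [11]. Here the error must tend to zero, so we also need the smallest singular values and a sharp bound on the largest probabilities.

**Lemma 4.** *Let $n$ be sufficiently large, $L=\ln n$, $r\ge1$ and $\mu=\lfloor nr/L\rfloor$. There is an isometry $V$ with*

$$
D_V\le1+O\Big(\frac{\ln L}L+\frac1r\Big).
$$

*Proof.* Put $N=nr$, and note that $1/L-1/n\le t\le1/L$. Let $V$ consist of the first $\mu$ columns of a Haar-random real orthogonal $N\times N$ matrix. For complex $\psi$, the distribution $p(\psi)$ is a mixture of the distributions of its normalized real and imaginary parts. By convexity, it is enough to consider real $\psi$.

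We use the following Gaussian estimate [17, Theorem II.13]. If $G$ is a real $j\times l$ matrix with independent standard normal entries, then with probability at least $1-2e^{-\tau^2/2}$,

$$
\sqrt j-\sqrt l-\tau\le\|Gv\|\le\sqrt j+\sqrt l+\tau\quad\text{for all unit }v. \tag{12}
$$

For a set $X$ of $k\ge1$ labels, write

$$
s=k/n,\qquad p_X=\sum_{x\in X}p_x,\qquad\eta(s)=\sqrt{6s\ln(e/s)/r}.
$$

For matrices associated with $X$ we take $\tau=\sqrt N\,\eta(s)$, so that $e^{-\tau^2/2}=(en/k)^{-3k}$. There are at most $(en/k)^k$ sets of size $k$, and $\sum_{k=1}^n(en/k)^{-2k}\le1/(e^2n)$. A union bound over all sets therefore has failure probability $O(1/n)$.

*Step 1: all sets.* Represent $V$ as $G(G^TG)^{-1/2}$ with an $N\times\mu$ Gaussian matrix $G$. Each $V\psi$ then has the form $Gv/\|Gv\|$. Apply (12) to $G$ with $\tau=\sqrt\mu$, and to the $kr$ rows belonging to each $X$. With probability tending to one, for all $X$ and $\psi$,

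$$
\frac{\sqrt s-\sqrt t-\eta(s)}{1+2\sqrt t}\le\sqrt{p_X}\le\frac{\sqrt s+\sqrt t+\eta(s)}{1-2\sqrt t}.
$$

For $t\le1/16$ this implies

$$
\big|\sqrt{p_X/s}-1\big|\le\zeta(s):=6\sqrt{t/s}+5\sqrt{\ln(e/s)/r}. \tag{13}
$$

*Step 2: very small sets.* Let $|X|=k_0=\lceil t^4n\rceil$, so that $\xi:=\sqrt s+\eta(s)=O(t^{3/2})$. The rows of the orthogonal matrix that belong to $X$ are distributed as $(HH^T)^{-1/2}H$, where $H$ is a $k_0r\times N$ Gaussian matrix. Apply (12) to $H^T$ and to the first $\mu$ columns of $H$. With probability tending to one, for all such $X$ and all $\psi$,

$$
p_X\le\Big(\frac{\sqrt t+\xi}{1-\xi}\Big)^2=t\,(1+O(t)). \tag{14}
$$

*Step 3: the entropy.* Fix $V$ satisfying both (13) and (14), and fix $\psi$. Order the probabilities so that $p_1\ge\dots\ge p_n$, and put $u_k=\sqrt{np_k}$. Applying (13) to the $k$ largest and the $k$ smallest entries gives

$$
u_k\le1+\zeta(k/n),\qquad u_{n+1-k}\ge1-\zeta(k/n).
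$$

Since $\sum_ku_k^2=n$,

$$
\sum_kp_k\ln(np_k)=\frac1n\sum_k\varphi(u_k),\qquad\varphi(u)=u^2\ln u^2-u^2+1\le(u^2-1)^2 .
$$

For $u_k>1$ we also have $\varphi(u_k)/n\le p_k\ln(np_k)$. Put $k_1=\lceil tn\rceil$ and $E=t\ln(1/t)+1/r$. We split the sum into four parts, using that $\zeta$ is decreasing.

- The entries with $u_k\le1$ contribute at most $\int_0^1\min\{1,4\zeta^2\}\,ds=O(E)$.
- The entries with $u_k>1$ and $k>k_1$ contribute at most $\int_t^1(2\zeta+\zeta^2)^2\,ds=O(E)$.
- The entries with $u_k>1$ and $k_0<k\le k_1$ have total probability $O(t+t\ln(1/t)/r)$, by (13). Each satisfies $\ln(np_k)\le2\ln(1+\zeta(t^4))=O(\ln(1/t))$. Since $t\ln^2(1/t)$ is bounded, they contribute $O(E)$.
- The entries with $u_k>1$ and $k\le k_0$ satisfy $\ln(np_k)\le L$. By (14) they contribute at most $tL(1+O(t))\le1+O(t)$.

The total is at most $1+O(E)$, as claimed. ∎

*Proof of Theorem 3.* (a) The upper bound is Theorem 2. For the lower bound we use the following theorem of Belinschi, Collins and Nechita [18]. Fix $n$, put $q=1/n$, and let $r\to\infty$ with $\mu/(nr)\to t\in(0,1-q)$. For a Haar-random complex isometry $V$, the quantity $\min_\psi S(\operatorname{Tr}_{\mathbb C^r}V|\psi\rangle\langle\psi|V^\dagger)$ converges almost surely to the entropy of

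$$
\Big(\gamma,\frac{1-\gamma}{n-1},\dots,\frac{1-\gamma}{n-1}\Big),\qquad\sqrt\gamma=\sqrt{t(1-q)}+\sqrt{q(1-t)} .
$$

The distribution $p(\psi)$ is the diagonal of this reduced state, so its entropy is no smaller than that of the state. Hence $\limsup D_V\le D_{\rm bin}(\gamma\|q)$, and (11) gives

$$
\sup_m\delta_{\max}(m,n)\ge\Big[\ln\frac\gamma q-D_{\rm bin}(\gamma\|q)\Big]+\ln\frac t\gamma .
$$

Take $\gamma=1/(1+W_n)$. This lies in $(q,1)$, because $0<W_n\le(n-1)/e$. It corresponds to $\sqrt t=\sqrt{\gamma(1-q)}-\sqrt{q(1-\gamma)}$, with $0<t<1-q$.

The bracket equals $W_n$ by the equality case of (10), and $\sqrt{t/\gamma}=(\sqrt{n-1}-\sqrt{W_n})/\sqrt n$. This is the stated bound. The estimate of the gap follows from $W_n=O(\ln n)$.

(b) With $L=\ln n$, the standard expansion of the Lambert function gives $W_n=L-\ln L-1+O(\ln L/L)$. Theorem 2 thus gives the upper bound.

For the lower bound, apply Lemma 4 with $r=\lfloor mL/n\rfloor\ge1$. Then $\mu\le m$, $1/r\le2n/(mL)$ and $\ln(tn)=L-\ln L-O(L/n)$. Substituting into (11) proves (b).

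(c) The upper bound follows from $\delta\le\mathcal C^B\le\ln m$ and Theorem 2. The lower bound is trivial when $\min\{m,n\}$ is bounded, and it follows from (b) when $m\ge n/\ln n$.

In the remaining case, let $n'$ be the largest integer with $n'/\ln n'\le m$. Then $n'<n$ and $n'/\ln n'\ge m-1$. Part (b) gives $\delta_{\max}(m,n)\ge\delta_{\max}(m,n')\ge\ln m-O(1)$. ∎

## 5. Conclusions

For two qubits, the choice of the measured subsystem changes the discord by at most $0.20175\ldots$ bit, for every Hamiltonian and every temperature. This is also the exact worst-case error in replacing the symmetrized discord $\min(Q^A,Q^B)$ of [5] by either one-sided discord.

For $d\times d$ systems the maximal asymmetry is $\ln d-\ln\ln d-1+o(1)$. It is reached, up to $o(1)$, by separable states for which one of the two discords vanishes. Entanglement therefore does not increase the maximal asymmetry for two qubits, and it can add at most $o(1)$ as $d\to\infty$.

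We have not determined the exact maxima in fixed dimensions beyond $2\times2$. The proof of Theorem 2 uses a generalized measurement, and we do not know whether the bound also holds when only von Neumann measurements are allowed.
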